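# A short proof of Cassidy's projection formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassidy found an explicit formula for the orthogonal projection of $(\mathbb C^n)^{\otimes k}$ onto the irreducible $S_n\times S_k$-module $V^{(n-k,\lambda)}\otimes V^\lambda$, for $\lambda\vdash k$ and $n\ge 2k$. We derive it from one trace and one elementary induction. The same induction, together with the branching and Pieri rules, proves the decomposition that defines this module. The argument works whenever $(n-k,\lambda)$ is a partition, so it also extends the formula to $n\ge k+\lambda_1$.

## 1. The theorem

### Notation

Write $[n]=\{1,\dots,n\}$ and $(n)_r=n(n-1)\cdots(n-r+1)$, with $(n)_0=1$. For a partition $\mu$, let $V^\mu$ be the corresponding irreducible representation of the symmetric group, with character $\chi^\mu$ and dimension $d_\mu$. For $\lambda\vdash k$ and $n\ge k+\lambda_1$, put $\lambda^+=(n-k,\lambda)\vdash n$.

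The space $(\mathbb C^n)^{\otimes k}$ has the orthonormal basis $e_x=e_{x_1}\otimes\cdots\otimes e_{x_k}$, for $x\in[n]^k$. We identify a tensor $f=\sum_x f(x)e_x$ with its coefficient function. For $g\in S_n$ and $\tau\in S_k$ put
$$gx=(g(x_1),\dots,g(x_k)),\qquad x\tau=(x_{\tau(1)},\dots,x_{\tau(k)}).$$
The two groups have commuting unitary actions, given by $ge_x=e_{gx}$ and $(\theta(\tau)f)(x)=f(x\tau)$.

Call a tuple *injective* if its entries are distinct. Let $D_k$ be the span of the $e_x$ with $x$ injective. Let $T_j:D_k\to D_{k-1}$ be the linear map that deletes the $j$th factor of each $e_x$, and put
$$A=A_k(n)=\bigcap_{j=1}^k\ker T_j\subseteq D_k.$$
Thus $A$ consists of the functions that vanish on non-injective tuples and sum to zero in each coordinate. It is invariant under both groups.

For $x,y\in[n]^k$, let $\pi(x,y)$ be the set partition of $[2k]$ recording which entries of $(x_1,\dots,x_k,y_1,\dots,y_k)$ are equal. For a set partition $\pi$ of $[2k]$, define the operator $P_\pi^{\rm strict}$ by
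$$(P_\pi^{\rm strict}e_x)(y)=\begin{cases}1&\text{if }\pi(x,y)=\pi,\\0&\text{otherwise.}\end{cases}$$
Write $|\pi|$ for the number of blocks, and $\pi\le\pi'$ if $\pi$ refines $\pi'$. For $\tau\in S_k$, let $\iota(\tau)$ be the set partition with blocks $\{\tau(j),k+j\}$, $j\in[k]$.

### Statement

**Theorem.** *Let $n\ge k\ge1$.*

**(a)** *As a representation of $S_n\times S_k$,*
$$A\cong\bigoplus_{\lambda\vdash k,\ \lambda_1\le n-k}V^{\lambda^+}\otimes V^\lambda .$$

**(b)** *Let $\lambda\vdash k$ and $n\ge k+\lambda_1$. Let $\mathcal U\subseteq A$ be the summand isomorphic to $V^{\lambda^+}\otimes V^\lambda$. The orthogonal projection of $(\mathbb C^n)^{\otimes k}$ onto $\mathcal U$ is*
$$Q=d_{\lambda^+}(-1)^k\sum_{\tau\in S_k}\chi^\lambda(\tau)\sum_{\substack{\pi\le\iota(\tau)\\ |\pi|\le n}}\frac{(-1)^{|\pi|}}{(n)_{|\pi|}}\,P_\pi^{\rm strict}.\tag{1}$$

When $n\ge2k$, the conditions $\lambda_1\le n-k$ and $|\pi|\le n$ are automatic. Part (b) is then exactly Cassidy's main theorem [2, Theorem 1.1].

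### Previous work

For $n\ge2k$, part (a) goes back to Littlewood [8] and Sam and Snowden [9, §6.1.3]. Cassidy takes it as known and proves (b) in three stages:

1. He projects the vector $(e_1-e_2)\otimes\cdots\otimes(e_{2k-1}-e_{2k})$ to $\mathcal U$ and follows it through restrictions along $S_n\supseteq S_{2k}\supseteq S_2\wr S_k\supseteq S_k$.
2. He proves a multiplicity-one theorem for the restriction to $S_2\wr S_k$, through a sequence of lemmas on Gelfand–Tsetlin bases.
3. He deduces that the $S_n$-average of a rank-one operator is a multiple of $Q$, and evaluates the average by Weingarten calculus.

This is the only earlier proof of the general formula that I know of. The later applications to random Schreier graphs and surface groups [3, 4] quote the formula from [2].

There are several related results. Benkart and Halverson [1, §6] expand the projection for the shape $(n-k,k)$, which is the case $\lambda=(k)$, in the same operators $P_\pi^{\rm strict}$. Dukes, Ihringer and Lindzey [6] treat all constituents of $D_k$ and give a different formula for their spherical functions, as a sum over a sphere and a column stabilizer. In work on the Potts model, Vasseur and Jacobsen [10] determine symmetric irreducible tensors by imposing zero-sum constraints, an idea that also underlies the lemma below. Couvreur, Jacobsen and Vasseur [5] treat other symmetry types using Young symmetrizers.

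### What is new

The contribution is a direct proof of (b). If $y$ is a rearrangement of $x$, the entry $(Qe_x)(y)$ can be read off from a trace. The zero-sum conditions then determine every other entry. None of the three stages above is needed.

Section 2 is the whole proof of (b), starting from (a) as Cassidy does. Section 3 proves (a) from textbook facts, so nothing from [2], [8] or [9] is assumed. The proof also covers $k+\lambda_1\le n<2k$. In particular it gives the decomposition for $n<2k$ asked about in [2, §1.2.1], though I claim no priority for (a).

## 2. Proof of the projection formula

For $B\subseteq[n]$, let $G_B\le S_n$ be the subgroup fixing every point of $B$. For an injective $k$-tuple $y$, let $C_B(y)$ be the set of injective tuples $z\in B^k$ such that $z_j=y_j$ whenever $y_j\in B$. These are the ways to replace the entries of $y$ outside $B$ by unused elements of $B$.

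**Lemma.** *Let $f\in A$ be fixed by $G_B$. If $y$ is injective and has exactly $m$ entries outside $B$, then*
$$f(y)=\frac{(-1)^m}{(n-|B|)_m}\sum_{z\in C_B(y)}f(z).$$

*Proof.* The denominator is nonzero because $m\le n-|B|$. We use induction on $m$. If $m=0$, then $C_B(y)=\{y\}$ and there is nothing to prove.

Otherwise choose $j$ with $y_j\notin B$, and let $y^a$ be $y$ with its $j$th entry replaced by $a$. Since $f\in A$, we have $\sum_{a\in[n]}f(y^a)=0$, and only injective $y^a$ contribute. There are $n-|B|-m+1$ values $a\notin B$ for which $y^a$ is injective. Each of them gives $f(y^a)=f(y)$, because the permutation exchanging $a$ and $y_j$ lies in $G_B$ and takes $y$ to $y^a$. Hence
$$f(y)=\frac{-1}{n-|B|-m+1}\sum_{a\in B\setminus\{y_1,\dots,y_k\}}f(y^a).$$
Each $y^a$ in this sum is injective and has $m-1$ entries outside $B$. The sets $C_B(y^a)$ split $C_B(y)$ according to the $j$th entry. Applying the induction hypothesis to each $y^a$ finishes the proof. $\square$

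**Proof of (b).** We compare the matrix entries of the two sides of (1) at $x,y\in[n]^k$.

Suppose first that $x$ or $y$ is not injective. Then $(Qe_x)(y)=0$, because $Q$ is an orthogonal projection onto a subspace of $D_k$. The entry on the right also vanishes, because $\pi(x,y)$ refines no $\iota(\tau)$.

Now let $x$ and $y$ be injective. Since $\mathcal U$ is $S_n$-invariant, $Q$ commutes with $S_n$. The group $S_n$ is transitive on the $(n)_k$ injective tuples, so for fixed $\tau\in S_k$ the number $(Qe_x)(x\tau)$ does not depend on $x$. Therefore
$$(n)_k\,(Qe_x)(x\tau)=\sum_{w\in[n]^k}\big(\theta(\tau)Qe_w\big)(w)=\operatorname{tr}\big(\theta(\tau)|_{\mathcal U}\big)=d_{\lambda^+}\chi^\lambda(\tau).\tag{2}$$

Put $B=\{x_1,\dots,x_k\}$ and $\pi=\pi(x,y)$. The vector $Qe_x$ lies in $A$, and it is fixed by $G_B$ because $e_x$ is. The tuple $y$ has $m=|\pi|-k$ entries outside $B$. The injective tuples in $B^k$ are the $x\tau$ with $\tau\in S_k$, and
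$$x\tau\in C_B(y)\iff \big(\text{$i=\tau(j)$ whenever $x_i=y_j$}\big)\iff\pi\le\iota(\tau).$$
The Lemma and (2) now give
$$(Qe_x)(y)=\frac{(-1)^m}{(n-k)_m}\sum_{\tau:\ \pi\le\iota(\tau)}\frac{d_{\lambda^+}\chi^\lambda(\tau)}{(n)_k}
=d_{\lambda^+}\frac{(-1)^{k+|\pi|}}{(n)_{|\pi|}}\sum_{\tau:\ \pi\le\iota(\tau)}\chi^\lambda(\tau).$$
Since $\pi(x,y)$ always has at most $n$ blocks, this is the corresponding entry of the right side of (1). $\square$

## 3. Proof of the decomposition

We use two standard rules [7, §4.3]. Let $0\le r\le n$.

* **Branching.** For $\mu\vdash n$, the module $V^\mu$ has a nonzero $S_{n-r}$-fixed vector if and only if $\mu_1\ge n-r$. By Frobenius reciprocity, this is also the condition for $V^\mu$ to occur in $D_r\cong\mathbb C[S_n/S_{n-r}]$.
* **Pieri.** For $\lambda\vdash k$, the module $\operatorname{Ind}_{S_k\times S_{n-k}}^{S_n}(V^\lambda\otimes\mathbf 1)$ is the direct sum, each taken once, of the $V^\mu$ with $\mu\vdash n$ and $\mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2\ge\cdots$.

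**Proof of (a).** Let $W\cong V^\mu$ be an irreducible $S_n$-submodule of $D_k$. By branching, $\mu_1\ge n-k$.

If $\mu_1=n-k$, then $V^\mu$ does not occur in $D_{k-1}$. Each $T_j$ is $S_n$-equivariant and therefore kills $W$. So $W\subseteq A$.

If $\mu_1>n-k$, then $W$ contains a nonzero vector $f$ fixed by $G_B$, where $|B|=k-1$. There are no injective tuples in $B^k$, so if $f$ were in $A$, the Lemma would give $f=0$. So $W\not\subseteq A$.

By complete reducibility, $A$ is the sum of the $S_n$-isotypic components of $D_k$ with $\mu_1=n-k$.

It remains to identify the action of $S_k$ on these components. The $e_x$ with $\{x_1,\dots,x_k\}=[k]$ span the two-sided regular representation $\mathbb C[S_k]\cong\bigoplus_{\lambda\vdash k}V^\lambda\otimes V^\lambda$, where we use that each $V^\lambda$ is self-dual. Grouping all injective tuples by their sets of entries thus gives
$$D_k\cong\bigoplus_{\lambda\vdash k}\operatorname{Ind}_{S_k\times S_{n-k}}^{S_n}(V^\lambda\otimes\mathbf 1)\otimes V^\lambda$$
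as $S_n\times S_k$-modules.

Apply Pieri's rule and keep the terms with $\mu_1=n-k$. For these, $\mu_{i+1}\le\lambda_i$ for all $i\ge1$, and both sides sum to $k$. Hence $\mu=(n-k,\lambda)$. This term occurs once if $\lambda_1\le n-k$, and does not occur otherwise. $\square$

## 4. Two by-products

Neither observation is used above.

**The kernel of the $S_k$-action.** By (a), the kernel of $\theta:\mathbb C[S_k]\to\operatorname{End}(A)$ is the sum of the matrix blocks indexed by the $\lambda$ with $\lambda_1>n-k$. This is the kernel asked about in [2, §1.2.1].

**Cassidy's multiplicity-one theorem.** The main technical step of the original proof [2, Proposition 1.3] also follows quickly from (a). Let $n\ge2k$. For an $S_n$-module $M$, let $M^-$ be the subspace on which each transposition $(2i-1\ \ 2i)$, $i\in[k]$, acts by $-1$. Let $H\cong S_k$ be the subgroup of $S_{2k}$ that permutes these $k$ pairs and preserves the order within each pair.

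If $f\in A^-$, then every tuple in the support of $f$ meets every pair, since otherwise one of the transpositions would fix it. Such a tuple has exactly one entry in each pair. So $A^-$ has the basis
$$v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(k)}\quad(\sigma\in S_k),\qquad\text{where } v_i=e_{2i-1}-e_{2i}.$$
As an $H\times S_k$-module, $A^-$ is therefore the two-sided regular representation $\bigoplus_\lambda V^\lambda\otimes V^\lambda$. Comparing with (a) gives $(V^{\lambda^+})^-\cong V^\lambda$ as an $H$-module. For $n=2k$, this says that the representation of $S_2\wr S_k$ denoted $W^{\emptyset,\lambda}$ in [2] occurs exactly once in $V^{(k,\lambda)}$.
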